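\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{Recognizing unitary friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be the quiver of a triangulated marked surface. We give an algorithm that decides whether an integer vector is a unitary frieze vector of type $Q$. The signs are arbitrary, and the frieze may vanish on some cluster variables. The main step is a solution of the orbit problem for the mapping class group acting on $\PSL_2(\ZZ)$-local systems on a surface with boundary, in every genus and with no incompressibility assumption.

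We also show that no algorithm decides whether two integral friezes of surface type take unit values on a common cluster.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cala(Q)$ be the coefficient-free cluster algebra of a quiver $Q$. Following Gunawan and Schiffler \cite{GS}, an \emph{integral frieze} is a ring homomorphism $\calf\colon\cala(Q)\to\ZZ$. It is \emph{unitary} if all its values on some cluster are $\pm1$, and we call such a cluster a \emph{unit cluster} of $\calf$. A vector of non-zero integers is a \emph{unitary frieze vector} if it lists the values of a unitary frieze on the initial cluster. We study the problem of recognizing these vectors when $Q$ comes from a marked surface.

For positive friezes on surfaces with boundary the answer is known. All of them are unitary on a polygon \cite{CC}, on an annulus \cite{GS} and on a pair of pants \cite{CFGT}. Felikson and Tumarkin \cite{FeT} classified them on all bordered surfaces, using the hyperbolic structure that a positive frieze defines. Integral friezes with signs or zeros have been described on polygons \cite{F,CH,Z}, where there are only finitely many clusters.

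Without positivity there is no hyperbolic structure, and the unit cluster need not be unique. For the quiver $1\to2\leftarrow3$, the frieze with initial values $(1,-1,1)$ already has two unit clusters. A search through the clusters will find a unit cluster if there is one, but in infinite type it cannot show that there is none. Our first result solves the problem for all surfaces.

\begin{theoremA}\label{thm A}
There is an algorithm which, given a triangulated marked surface with quiver $Q$ and a vector of non-zero integers, decides whether the vector is a unitary frieze vector of type $Q$.
\end{theoremA}

The surface may have any genus, any number of punctures, and empty or non-empty boundary.

We deduce this from a result in topology. Let $S$ be a compact connected oriented surface with non-empty boundary, and let $M\subset\partial S$ be a finite set meeting every boundary component. The group $\Mod(S)$ of mapping classes that fix the boundary pointwise acts on the fundamental groupoid $\pi_1(S,M)$.

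\begin{theoremA}\label{thm B}
There is an algorithm which, given $(S,M)$ and two homomorphisms $\pi_1(S,M)\to\PSL_2(\ZZ)$, decides whether they lie in the same $\Mod(S)$-orbit.
\end{theoremA}

Free groups of finite rank embed in $\PSL_2(\ZZ)$. Thus the theorem also decides, for every $g$, whether two solutions of $[x_1,y_1]\cdots[x_g,y_g]=w$ in a free group differ by a mapping class.

When $g$ is minimal, Culler \cite{Cu} showed how to find a representative of every orbit of solutions, see also \cite{BF}. Magee and Puder \cite[Section 5.2]{MP} showed how to distinguish the orbits of \emph{incompressible} homomorphisms to free groups, which are those that kill no essential simple closed curve. For integral $\mathrm{SL}_2$-local systems with fixed boundary traces, Whang \cite{W} proved that the nondegenerate ones form finitely many orbits. Nondegeneracy excludes essential curves of trace $\pm2$.

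The content of Theorem \ref{thm B} is the compressible case. A compressible surface consists of a bounded part together with tubes, and an equivalence may pass through surfaces whose tubes are arbitrarily long. We prove that such excursions can always be avoided. The orbits then become the connected components of computable finite graphs.

The situation changes as soon as there are two friezes.

\begin{theoremA}\label{thm C}
There is an unpunctured marked surface for which no algorithm decides whether two unitary integral friezes, each given by a unit cluster and its signs, have a common unit cluster.
\end{theoremA}

Section \ref{sect 2} treats the combinatorics of tubes in the language of group actions. Theorem \ref{thm B} is proved in section \ref{sect 3}. We return to friezes in section \ref{sect 4}, which contains the proofs of Theorems \ref{thm A} and \ref{thm C}.

\section{Systems of pairs}\label{sect 2}

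Throughout the paper $G=\PSL_2(\ZZ)$, and
\[
s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
L=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Then $G=A_2*A_3$, where $A_2=\langle s\rangle$ and $A_3=\langle sU\rangle$ have orders $2$ and $3$. The non-trivial elements of the two factors are called \emph{letters}.

\subsection{Definition}
Let $\Omega$ be a left $G$-set. A \emph{congruence} on $\Omega$ is a $G$-invariant equivalence relation.

\begin{definition}
(1) A \emph{pair} is an unordered pair $\{x,y\}$ of elements of $\Omega$, where $x=y$ is allowed. Its \emph{translates} are the pairs $\{gx,gy\}$ with $g\in G$. A \emph{system} is a finite multiset of pairs. We write unions of systems as sums, and $\Omega/E$ for the quotient by the congruence that the system $E$ generates.

(2) A \emph{move} replaces a system $D+e$ by $D+e'$, where the pairs $e$ and $e'$ become translates of each other in $\Omega/D$. Systems joined by a sequence of moves are \emph{equivalent}. They are \emph{$V$-equivalent}, for $V\subset\Omega$, if all systems in the sequence can be chosen in $V$.

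(3) A finite subset $V\subset\Omega$ is a \emph{core} if $\Omega$ is presented by the generators $V$ and those relations $cx=y$, with $c$ a letter and $x,y\in V$, that hold in $\Omega$.
\end{definition}

Equivalent systems have the same size and generate the same congruence.

Cores are a version of the folded graphs of Stallings \cite{St}, and they have the following description. For $i=2,3$, let $X_i$ be an $A_i$-set generated by a finite subset $V$. Glue $X_2$ and $X_3$ along $V$. At each point where only one factor acts, attach a new free orbit of the other factor, and repeat this indefinitely. The result is the $G$-set $X_2*_VX_3$ that is universally generated by $X_2$ and $X_3$ glued along $V$. It contains $X_2$ and $X_3$, and $V$ is a core of it. Conversely, if $V$ is a core of $\Omega$, then comparing presentations gives
\begin{equation}\label{eq core}
\Omega=A_2V*_VA_3V.
\end{equation}

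\begin{lemma}\label{lem core}
Let $V$ be a core of $\Omega$.
\begin{enumerate}
\item If $u\in V$ and $c$ is a letter, then $V\cup\{cu\}$ is a core. Every finite subset of $\Omega$ lies in a core obtained from $V$ by finitely many such steps.
\item If $E$ is a system in $V$, then the image of $V$ is a core of $\Omega/E$.
\item If $g=c_m\cdots c_1$ is a reduced word and $x,gx\in V$, then $c_j\cdots c_1x\in V$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the presentation. For (3), use \eqref{eq core}. After a reduced word has left $V$, each further letter moves the point into a free orbit attached at a later stage of the construction. So the word cannot return to $V$.
\end{proof}

All of this is effective. A finite presentation of $\Omega$ gives a finite $A_2$-set, a finite $A_3$-set and finitely many identifications. Propagating these identifications under the two factors until nothing changes produces \eqref{eq core}. By part (3), two pairs in $V$ are translates if and only if they are joined by a chain of pairs in $V$ in which consecutive pairs differ by a letter. Hence we can decide whether two systems differ by a move, and whether they generate the same congruence.

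\subsection{Main result on systems}
We first examine a pair that lies one letter outside a core.

\begin{lemma}\label{lem outside}
Let $V$ be a core of $\Omega$ and let $\tau=\{cu,w\}$, where $u,w\in V$ and $c$ is a letter. Suppose that no translate of $\tau$ lies in $V$.
\begin{enumerate}
\item The set $V$ injects into $\Omega/\tau$ and is a core there. The congruence generated by $\tau$ is not generated by pairs in $V$.
\item Let $e,e'$ be pairs in $V$, each with two distinct elements, that are not translates in $\Omega$. Suppose that $e'=de$ in $\Omega/\tau$ for a letter $d$. Then there are pairs $f,f'$ in $V$ such that $\tau$ is a translate of $f$ in $\Omega/e$ and a translate of $f'$ in $\Omega/e'$, and such that $f+e$ and $f'+e'$ are $V$-equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the factor containing $c$. Neither $\tau$ nor $c^{-1}\tau$ lies in $V$, so $cu\ne w$, and $c$ fixes neither $u$ nor $w$. Thus $Au$ and $Aw$ are free orbits.

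If $Au\ne Aw$, then $\tau$ identifies these orbits by the bijection $acu\mapsto aw$, for $a\in A$. By hypothesis, this bijection never matches two points of $V$. If $Au=Aw$, then $V\cap Au=\{u\}$, because all two-element subsets of a free orbit of size at most $3$ are translates of each other. In this case $\tau$ collapses $Au$ to a point.

In both cases $V$ injects into the $A$-set $AV/\tau$, and $\Omega/\tau$ is obtained by replacing $AV$ with $AV/\tau$ in \eqref{eq core}. This proves (1), since the congruence generated by $\tau$ is non-trivial but is trivial on $V$. We also see that any two distinct points of $AV$ that become identified form a translate of $\tau$.

For (2), write $e=\{x,y\}$ and $e'=\{x',y'\}$, with $dx=x'$ and $dy=y'$ in $\Omega/\tau$. At least one of these equations fails in $\Omega$, say the first. Then $d\in A$, and $\{dx,x'\}$ is a translate of $\tau$.

Suppose first that $dy=y'$ in $\Omega$. The pair $\{dx,x'\}$ equals $e'$ in $\Omega/e$, and it equals $de$ in $\Omega/e'$. So we may take $f=e'$ and $f'=e$.

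Suppose now that both equations fail in $\Omega$. Then $e$ and $e'$ lie in the set $W=V\cap(Au\cup Aw)$, which injects into one $A$-orbit of $\Omega/\tau$. As $e\neq e'$, we get $|W|=3$, $A=A_3$ and $Au\ne Aw$. Two points of $W$ lie in the same $A$-orbit of $\Omega$, so we can write $W=\{p,q,z\}$ with $dp=q$ in $\Omega$. Neither $x$ nor $y$ equals $p$. Therefore $e=\{q,z\}$, $e'=\{z,p\}$, and $\tau$ is a translate of $\{dq,z\}$. This last pair equals $d\{p,q\}$ in $\Omega/e$, and it equals $d^{-1}\{p,q\}$ in $\Omega/e'$. Take $f=f'=\{p,q\}$. Since $e=e'$ in $\Omega/f$, the systems $f+e$ and $f'+e'$ differ by a move.
\end{proof}

The next theorem shows that one never has to leave a core.

\begin{theorem}\label{thm core}
Let $V$ be a core of $\Omega$, and let $\Theta$ be a congruence generated by pairs in $V$.
\begin{enumerate}
\item Every system generating $\Theta$ is equivalent to a system in $V$.
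\item Equivalent systems in $V$ that generate $\Theta$ are $V$-equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V'=V\cup\{v\}$, where $v=cu\notin V$ for a letter $c$ and some $u\in V$. Consider only systems that generate $\Theta$. By Lemma \ref{lem core}(1) and induction, it suffices to show that inclusion induces a bijection from the $V$-equivalence classes of systems in $V$ to the $V'$-equivalence classes of systems in $V'$.

Call a system in $V'$ \emph{normal} if $v$ occurs in it at most once. Any system in $V'$ can be normalized by moves, as follows. Replace each pair $\{v,v\}$ by $\{u,u\}$. If $v$ still occurs, choose a pair $\{v,w\}$ and replace $v$ by $w$ in all other pairs.

The normalizations for two choices $\{v,w_1\}$ and $\{v,w_2\}$ both contain $\{w_1,w_2\}$, and their other pairs agree modulo this one. So they are joined by moves through normal systems. Moreover, if $D+e$ and $D+e'$ differ by a move, then so do their normalizations, provided that we choose the pair $\{v,w\}$ in $D$ whenever possible. Hence $V'$-equivalent normal systems are joined by moves through normal systems.

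We attach a $V$-equivalence class $r(E)$ to each normal system $E$. If $E$ lies in $V$, let $r(E)$ be its class. Otherwise $E=D+\tau$, with $D$ in $V$ and $\tau=\{v,w\}$. In $\Omega/D$ the pair $\tau$ generates the image of $\Theta$. By Lemma \ref{lem outside}(1), it is therefore a translate, in $\Omega/D$, of a pair $f$ in $V$. Let $r(E)$ be the class of $D+f$. Two choices of $f$ differ by a move, so $r$ is well defined.

Since $E$ and $D+f$ differ by a move, our map on classes is surjective. For injectivity we must show that
\[
r(D+e)=r(D+e')
\]
for every move between normal systems. If $D$ lies in $V$, the same $f$ serves for both sides. So assume that $D=D_0+\tau$, where $\tau=\{v,w\}$ and $D_0,e,e'$ lie in $V$. Moves in $\Omega/D_0$ lift to moves in $\Omega$ after adding $D_0$, and different lifts of a pair differ by a move. We may therefore replace $\Omega$, $V$ and $\Theta$ by their images modulo $D_0$, and omit $D_0$.

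If $\tau$ now has a translate $f$ in $V$, then the two classes are represented by $f+e$ and $f+e'$. These differ by a move, because $\Omega/f=\Omega/\tau$.

If it has none, then $V$ is a core of $\Omega/\tau$ by Lemma \ref{lem outside}(1). By Lemma \ref{lem core}(3), there are pairs $e=e_0,\dots,e_m=e'$ in $V$ such that consecutive ones differ by a letter in $\Omega/\tau$. Each $\tau+e_j$ generates $\Theta$ while $\tau$ alone does not, so each $e_j$ has two distinct elements. If $e_j$ and $e_{j+1}$ are translates in $\Omega$, then $\Omega/e_j=\Omega/e_{j+1}$. The same $f$ then serves for both, and $r(\tau+e_j)=r(\tau+e_{j+1})$. If they are not translates, this equality is Lemma \ref{lem outside}(2). Hence $r(\tau+e)=r(\tau+e')$.
\end{proof}

\subsection{Free orbits}
The next two lemmas will be used to remove closed components from surfaces.

\begin{lemma}\label{lem nielsen}
In the free $G$-set $G$, two systems of the same size that generate the same congruence are equivalent.
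\end{lemma}

\begin{proof}
Translate the pairs of a system to the form $\{1,k_j\}$. The quotient is $G/H$, where $H$ is generated by the $k_j$, and Nielsen transformations of the tuple $(k_j)$ are realized by moves. By Kurosh's theorem, $H$ is a free product of cyclic groups of orders $2$, $3$ and $\infty$. By Grushko's theorem, the tuple is Nielsen equivalent to one whose entries lie in these factors, see \cite{LS}. The Euclidean algorithm reduces it to one generator for each factor, followed by $1$'s. In each factor the generator is unique up to inversion.
\end{proof}

Let $\Omega^+$ be the disjoint union of $\Omega$ and finitely many free orbits. A system $E$ in $\Omega^+$ defines a graph with one vertex for $\Omega$, one vertex for each added orbit, and one edge for each pair. Assume that this graph is connected. If $D\subset E$ is a spanning tree, then $\Omega^+/D=\Omega$, and the remaining pairs of $E$ become a system in $\Omega$. We call it a \emph{contraction} of $E$.

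\begin{lemma}\label{lem contract}
The equivalence class of a contraction depends only on the equivalence class of $E$.
\end{lemma}

\begin{proof}
A spanning tree can be contracted one orbit at a time, in a fixed order, using for each orbit the edge that leads towards $\Omega$. So we may assume that $\Omega^+=\Omega\sqcup G$. A spanning tree is then a single pair joining $G$ to $\Omega$. We translate it to the form $\{1,y\}$, and contraction is the substitution $g\mapsto gy$.

If $\{1,y'\}$ is another joining pair of $E$, then both contractions contain $\{y,y'\}$, and their other pairs agree modulo this one. So they are equivalent.

Now consider a move from $D+e$ to $D+e'$. If $D$ contains a joining pair, contracting that pair gives a move in $\Omega$. Otherwise, after translation, $D=D_1+\sum_j\{1,k_j\}$ with $D_1$ in $\Omega$, and
\[
e=\{1,y\},\qquad e'=\{k,y'\},
\]
where $k$ lies in the group generated by the $k_j$, and $y=y'$ in $\Omega/D_1$. Up to moves, the two contractions are $D_1+\sum_j\{y,k_jy\}$ and $D_1+\sum_j\{y,kk_jk^{-1}y\}$. The tuples $(k_j)$ and $(kk_jk^{-1})$ generate the same group. Applying $g\mapsto gy$ to the moves given by Lemma \ref{lem nielsen} finishes the proof.
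\end{proof}

\section{Covers of surfaces}\label{sect 3}

In this section we reduce Theorem \ref{thm B} to Theorem \ref{thm core}.

\subsection{Definition}
A \emph{$G$-surface} is a compact oriented surface $B$, possibly disconnected, with a principal $G$-cover $\widetilde B\to B$. Let $\Omega(B)$ be the $G$-set of connected components of $\widetilde B$. Fix a non-empty closed oriented $1$-manifold $C$ with a principal $G$-cover, and define $\Omega(C)$ in the same way.

\begin{definition}
A \emph{filling} is a $G$-surface without closed components whose boundary is $C$, with the given cover. An \emph{isomorphism} of fillings is an orientation-preserving equivariant homeomorphism of the covers that is the identity over $C$.
\end{definition}

For a filling $B$, the map $\Omega(C)\to\Omega(B)$ is surjective. Its kernel $\Theta_B$ is a congruence on $\Omega(C)$ that depends only on the isomorphism class of $B$. A finite generating set for $\Theta_B$ can be read off a triangulation.

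Let $B$ be a $G$-surface and let $e$ be a pair in $\Omega(B)$. Choose a small disc in each of the two components given by $e$, with disjoint images in $B$. Remove the discs, glue their boundaries compatibly with the orientation, and do the same for all their translates. We obtain a $G$-surface $B[e]$, which is $B$ with a \emph{tube} attached. Doing this for all pairs of a system $E$ gives $B[E]$. We have
\[
\Omega(B[E])=\Omega(B)/E,\qquad B[D+E]\cong B[D][E],\qquad \chi(B[E])=\chi(B)-2|E|.
\]
Isotopies of $B$ lift to $\widetilde B$ and can move each disc anywhere in its component. So $B[e]$ depends only on $e$ up to translation. Applying this to $B[D]$, we see that \emph{equivalent systems give isomorphic $G$-surfaces}.

The inverse operation is \emph{compression}: cut along a circle over which the cover is trivial, and cap off both sides by discs.

\subsection{Pictures}
Let $\calt$ be the Bass--Serre tree of $A_2*A_3$. The group $G$ acts simply transitively on its edges, and the vertex stabilizers are the conjugates of $A_2$ and $A_3$. We use the classical transversality method for maps to graphs, as in \cite{Cu,MP}.

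\begin{definition}
A \emph{picture} on a $G$-surface $B$ consists of a properly embedded compact $1$-manifold $\call\subset B$ and an equivariant labeling of the components of $\widetilde B\setminus\widetilde\call$ by vertices of $\calt$, such that the labels on the two sides of each component of $\widetilde\call$ are adjacent. An \emph{elementary change} is the birth or death of a small circle, or a saddle move, performed in an interior disc and leaving the picture outside the disc unchanged.
\end{definition}

All pictures on fillings are required to induce the same fixed data over $C$.

\begin{lemma}\label{lem pictures}
Every $G$-surface carries a picture with any prescribed boundary data. Two such pictures are related by isotopies relative to the boundary and elementary changes.
\end{lemma}

\begin{proof}
An equivariant map $\widetilde B\to\calt$ that is transverse to the midpoints of the edges gives a picture, by taking the preimage of the midpoints. Every picture arises in this way. Since $G$ acts freely on $\widetilde B$ and $\calt$ is contractible, an equivariant map on the boundary extends, uniquely up to equivariant homotopy relative to the boundary. For a generic homotopy, the preimage of the midpoints projects to a surface in $B\times[0,1]$ on which the second coordinate is a Morse function. Its critical points give the elementary changes.
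\end{proof}

Edge stabilizers in $\calt$ are trivial, so the cover is trivial over every circle of $\call$. We can compress any set of these circles, and the resulting $G$-surface inherits a picture from which they are erased.

Every closed $G$-surface $K$ is isomorphic to $\Sigma[Z]$, for a disjoint union of spheres $\Sigma$ and a system $Z$. To see this, compress all circles of a picture on $K$. The holonomy of each resulting component lies in a cyclic group of order $2$ or $3$, so it is given by a cohomology class modulo a prime. The mapping class group is transitive on the non-zero classes \cite[Chapter 6]{FM}. Hence a component of genus $g$ contains $g$ disjoint curves with trivial holonomy along which it compresses to a sphere.

This allows us to eliminate closed components. Let $B$ be a filling, let $K$ be closed, and let $E$ be a system such that $(B\sqcup K)[E]$ is a filling. Choose an isomorphism $K\cong\Sigma[Z]$ and a lift $\widehat E$ of $E$ to $\Omega(B\sqcup\Sigma)$. Each sphere contributes a free orbit, so we can contract $\widehat E+Z$ to a system $E^*$ in $\Omega(B)$. We say that $E^*$ is obtained by \emph{absorbing} $K$. Connected sum with a sphere changes nothing, and thus
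\[
B[E^*]\cong(B\sqcup K)[E].
\]

\begin{lemma}\label{lem absorb}
The equivalence class of $E^*$ is independent of all choices.
\end{lemma}

\begin{proof}
Different lifts $\widehat E$ give equivalent systems $\widehat E+Z$. By Lemma \ref{lem contract}, neither the lift nor the spanning tree matters. Contracting a spanning forest of $Z$ first, we may assume that $\Sigma$ has one sphere for each component $K_j$ of $K$. If $K_j$ has genus $g$, then its part of $Z$ consists of $g$ pairs that generate the kernel of a surjection $G\to\Omega(K_j)$. Any two such surjections differ by an automorphism of the free $G$-set $G$. The result now follows from Lemmas \ref{lem nielsen} and \ref{lem contract}.
\end{proof}

Let $P$ be a picture on a filling $R$, and compress all its circles. The components with boundary form a filling $B(P)$, which carries a picture without circles. We call it, together with this picture, the \emph{body} of $P$. The compressed circles give a system, and absorbing the closed components turns it into a system $E(P)$ in $\Omega(B(P))$. This system is well defined up to equivalence, and
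\begin{equation}\label{eq body}
R\cong B(P)[E(P)].
\end{equation}
We lift all such systems to $\Omega(C)$, so that they make sense on every filling.

A picture can have arbitrarily many circles, but an elementary change involves at most two of them.

\begin{lemma}\label{lem local}
Let $P_0,P_1$ be pictures on a filling $S$ that differ by an elementary change. Then there are a filling $R$, a system $D$ with $R[D]\cong S$, and pictures $P_0',P_1'$ on $R$ with the following properties.
\begin{enumerate}
\item The pictures $P_0'$ and $P_1'$ have at most two circles each, and they are equal or differ by an elementary change.
\item For $i=0,1$ we have $B(P_i)=B(P_i')$, and $E(P_i)$ is equivalent to $E(P_i')+D$ in $\Omega(B(P_i))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the disc in which the change takes place. The circles disjoint from $\Delta$ are the same in both pictures. Compress them. We obtain $R\sqcup K$, where $R$ is a filling and $K$ is closed. Let $D$ be the system obtained by absorbing $K$, and let $P_i'$ be the picture that $P_i$ induces on $R$. Then $R[D]\cong S$ and (1) holds. Compressing the remaining circles shows that $B(P_i)=B(P_i')$.

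Suppose that $\Delta\subset R$. By Lemma \ref{lem absorb}, we may compute $E(P_i)$ with the spheres chosen for $E(P_i')$ together with those chosen for $D$, and with the union of the two spanning trees. The result is $E(P_i')$ together with a lift of $D$ from $\Omega(R)=\Omega(B(P_i'))/E(P_i')$. This proves (2).

Suppose that $\Delta\subset K$. Then $P_0'=P_1'$ has no circles, and $E(P_i')$ is empty. The compressions used to define $E(P_i)$ express $K$ in the form $\Sigma[Z]$, so they are among the allowed choices for absorbing $K$. By Lemma \ref{lem absorb}, $E(P_i)$ is equivalent to $D$.
\end{proof}

\subsection{Main result on covers}
Let $S$ and $S'$ be fillings with pictures $P$ and $P'$. We assume that $\chi(S)=\chi(S')=\chi$ and $\Theta_S=\Theta_{S'}=\Theta$. Both conditions are decidable, and both are necessary for an isomorphism.

Let $\calp$ be the set of isomorphism classes of pictures with at most two circles on fillings $R$ with $\chi(R)\ge\chi$. This set is finite and computable. Indeed, $R$ has bounded topology, and the number of arcs of $\call$ is fixed by the boundary data. So there are finitely many pairs $(R,\call)$, and they are classified by the topological types of the complementary regions and the way these are glued. Fix an edge of $\calt$ whose ends have stabilizers $A_2$ and $A_3$. Over each region, the part of $\widetilde R$ labeled by an end of this edge is a principal $A_2$-cover or $A_3$-cover. It has a section along $\call$ and is prescribed along $C$, and these finite covers determine the picture. They form a finite set, and its isomorphism classes are found by letting generators of the mapping class groups of the regions act on it. Cutting also along the disc $\Delta$, we can list in the same way all elementary changes between members of $\calp$.

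Compute a system $E(P_0)$ for each $P_0\in\calp\cup\{P,P'\}$. Choose a core $V$ of $\Omega(C)$ that contains these systems, generators of $\Theta$, and generators of $\Theta_B$ for each $B\in\calp$ without circles. Define a finite graph $\mathcal G$ as follows. Its vertices are the couples $(B,E)$, where $B\in\calp$ has no circles and $E$ is a system in $V$ with $\chi(B)-2|E|=\chi$. There are two kinds of edges.
\begin{enumerate}
\item[(i)] $(B,E)$ is joined to $(B,E')$ if $E$ and $E'$ differ by a move in $\Omega(B)$.
\item[(ii)] $(B(P_0),E(P_0)+D)$ is joined to $(B(P_1),E(P_1)+D)$ if $P_0,P_1\in\calp$ are equal or differ by an elementary change, and $D$ is a system in $V$ of the appropriate size.
\end{enumerate}

\begin{theorem}\label{thm graph}
The fillings $S$ and $S'$ are isomorphic if and only if $(B(P),E(P))$ and $(B(P'),E(P'))$ lie in the same connected component of $\mathcal G$.
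\end{theorem}

\begin{proof}
An edge of type (i) preserves the isomorphism class of $B[E]$. So does an edge of type (ii): if $P_0$ and $P_1$ are pictures on $R$, then both ends give $R[D]$, by \eqref{eq body}. Thus the condition is sufficient.

Conversely, suppose that $S\cong S'$. By Lemma \ref{lem pictures}, $P$ and $P'$ are joined by isomorphisms and elementary changes. Apply Lemma \ref{lem local} to each change, obtaining $R$, $D$, $P_0'$ and $P_1'$. Since $R[D]\cong S$, the pictures $P_0'$ and $P_1'$ belong to $\calp$, and $D$ generates the image of $\Theta$ in $\Omega(R)$.

By Lemma \ref{lem core}(2), the images of $V$ are cores of $\Omega(B(P_i'))$ and of $\Omega(R)$. By Theorem \ref{thm core}(1), moves in $\Omega(R)$ turn $D$ into a system in $V$. For both $i=0$ and $i=1$, these are moves of $E(P_i')+D$ in $\Omega(B(P_i'))$. So we may assume that $D$ lies in $V$, and then the change gives an edge of type (ii).

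The end of one such edge and the beginning of the next have the same body and carry equivalent systems in $V$, by Lemma \ref{lem local}(2). By Theorem \ref{thm core}(2), they are joined by edges of type (i). The same argument joins $(B(P),E(P))$ and $(B(P'),E(P'))$ to the two ends of the chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
A homomorphism $\pi_1(S,M)\to G$ is the same as a principal $G$-cover of $S$ with a chosen point over each point of $M$. If two homomorphisms differ on a boundary segment, they lie in different orbits. Otherwise the chosen points identify the two covers over $C=\partial S$. We obtain two fillings, and these are isomorphic if and only if the homomorphisms lie in the same orbit.

To construct pictures on them, triangulate $S$ and map the lifted vertices equivariantly to vertices of $\calt$, in the same way over $C$ for both fillings. Then map edges to geodesics and triangles to tripods. Theorem \ref{thm graph} now gives the answer.
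\end{proof}

\section{Friezes of surface type}\label{sect 4}

Let $(S,M)$ be a marked surface in the sense of \cite{FST}, now possibly closed or punctured, and let $Q$ be the quiver of an ideal triangulation. Mapping classes fix the boundary and the punctures pointwise. We use the following facts from \cite{FST,FT}, see also \cite{MSW}.

Every arc $\gamma$ defines an element $x_\gamma\in\cala(Q)$, and we put $x_\gamma=1$ for boundary segments. These elements satisfy the Ptolemy relations under flips, and flips connect all ideal triangulations. An ideal triangulation $T$ has a cluster $\xx_T$. The variables of $\xx_T$ and the $x_\gamma$ with $\gamma\in T$ are Laurent monomials in each other.

Changing the tags at a set $I$ of punctures gives an automorphism $\theta_I$ of $\cala(Q)$, and the clusters are exactly the $\theta_I(\xx_T)$. For a closed surface with one puncture, only $I=\emptyset$ is used. We have
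\begin{equation}\label{eq tag}
\theta_I(x_\gamma)=x_\gamma\prod_{p\in I}h_p^{\,e_p(\gamma)}.
\end{equation}
Here $e_p(\gamma)$ is the number of ends of $\gamma$ at $p$, and the horocycle length $h_p$ is an explicit Laurent polynomial in each $\xx_T$.

\subsection{Configurations}
Let $\widehat M$ be the set of lifts of marked points to the universal cover of the punctured surface, where punctures lift to ideal points. Let $\pi$ be the deck group.

A \emph{configuration} is a homomorphism $\rho\colon\pi\to\PSL_2(\QQ)$ together with an equivariant map $p\mapsto\pm v_p$ from $\widehat M$ to $(\QQ^2\setminus\{0\})/\pm1$. It is \emph{integral} if $\rho(\pi)\subset G$ and every $v_p$ is a primitive vector of $\ZZ^2$. The following construction is standard, compare \cite{FG,MW}. We include it because the signs matter here.

\begin{lemma}\label{lem config}
Let $\calf\colon\cala(Q)\to\QQ$ be a homomorphism with non-zero values on some $\xx_T$. Then $\calf$ determines a computable configuration, up to the action of $\PSL_2(\QQ)$, such that
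\[
\calf(x_\gamma)=\pm\det(v_p,v_q)
\]
whenever a lift of $\gamma$ joins $p$ and $q$. The construction is independent of $T$ and commutes with mapping classes. If $\xx_T$ is a unit cluster, the configuration can be chosen integral.
\end{lemma}

\begin{proof}
Cut the cyclic order of $\widehat M$ to get a linear order. We look for vectors that satisfy
\begin{equation}\label{eq det}
\det(v_p,v_q)=x_{pq}\qquad(p<q)
\end{equation}
on the edges of the lift of $T$. Start with $(1,0)$ and $(0,x_{pq})$ on one edge. In a triangle $p<q<r$, the relation
\begin{equation}\label{eq triangle}
x_{pr}v_q=x_{qr}v_p+x_{pq}v_r
\end{equation}
determines each vector from the other two. The dual graph of the lifted triangulation is a tree, so a solution exists, and its entries are Laurent polynomials in $\xx_T$. The Pl\"ucker relation agrees with the Ptolemy relation, so \eqref{eq det} holds for all lifted arcs.

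Now evaluate at $\calf$. The equations \eqref{eq det} for any one triangulation with non-zero values determine the vectors up to $\mathrm{SL}_2(\QQ)$. Moving the cut only changes the signs of the vectors in an interval. Since deck transformations preserve the cyclic order, each acts on the $\pm v_p$ by a unique element of $\PSL_2(\QQ)$, and this defines $\rho$. The last statement follows from \eqref{eq triangle}.
\end{proof}

\begin{lemma}\label{lem decide}
Given two integral configurations obtained from Lemma \ref{lem config}, the first from a frieze with a unit cluster $\xx_T$, one can decide whether they agree up to $G$ and a mapping class.
\end{lemma}

\begin{proof}
Replace each puncture by a boundary circle with one marked point. The homomorphism $\rho$ defines a principal $G$-cover, whose points we regard as frames $g\in G$. Over an original boundary marked point $p$ there is a distinguished frame $z_p$. Its columns are $\pm v_p$ and $\pm v_{p^+}$, where $p^+$ is the next marked point along the boundary. Over a puncture $p$, the frames with first column $\pm v_p$ form a $\langle U\rangle$-orbit $O_p$. The cover with these data determines the configuration up to $G$.

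Fix $z_p\in O_p$ for the first configuration, and use primes for the second. We must decide whether some choice of the $z_p'\in O_p'$ puts the two pointed covers in the same orbit. By Theorem \ref{thm B}, it is enough to reduce to finitely many choices.

The monodromy around a puncture $p$ acts on $O_p'$ as a power $U^{m_p}$. If $m_p\ne0$, the Dehn twist around $p$ shows that $|m_p|$ choices of $z_p'$ suffice. If $m_p=0$, the cover extends over a disc that caps the circle. Pushing this disc along loops shows that only the component $[z_p']$ in the $G$-set $\Omega'$ of components matters. Moreover, we can decide whether a given component meets $O_p'$. Indeed, the powers of $U=s\cdot sU$ are reduced words, so by Lemma \ref{lem core}(3) it suffices to follow the $U$-orbit inside a finite core.

An equivalence induces an isomorphism $\Omega\to\Omega'$ of transitive $G$-sets. So the component $[z_p']$ at one marked point determines the components at all others. This finishes the proof, unless all marked points are punctures with $m_p=0$.

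In that case, take an arc of $T$ from $p$ to $q$, and choose $z_p$ with columns $\pm v_p$ and $\pm v_q$. Then $s[z_p]\in\langle U\rangle[z_q]$. Fix components $y_p,y_q\in\Omega'$ that meet $O_p'$ and $O_q'$, and a core $V$ containing both. For an equivalence we need $[z_p']=U^jy_p$ and $U^ksU^jy_p=y_q$ for some $j,k\in\ZZ$. Reducing the word $U^ksU^j$ affects at most the two leftmost letters of $U^j$. By Lemma \ref{lem core}(3), $[z_p']$ lies in the finite set $V\cup UV\cup U^{-1}V$.
\end{proof}

\subsection{Main result on frieze vectors}

\begin{proof}[Proof of Theorem \ref{thm A}]
Let $T$ be the given triangulation. The vector defines an evaluation $\calf\colon\ZZ[\xx_T^{\pm1}]\to\QQ$. We must decide whether $\calf$ has values $\pm1$ on some cluster. If it does, it is an integral frieze by the Laurent phenomenon.

Such a cluster exists if and only if some $\calf\circ\theta_I$ has values $\pm1$ on some $\xx_{T'}$. In that case \eqref{eq tag} shows that $\calf(h_p)\ne0$ for all $p\in I$, so $\calf\circ\theta_I$ has non-zero values on $\xx_T$. There are finitely many sets $I$. It therefore suffices to decide whether a homomorphism $\calf$ with non-zero values on $\xx_T$ has values $\pm1$ on some $\xx_{T'}$.

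Up to mapping classes there are finitely many ideal triangulations, and they can be listed. Let $\calf_1,\dots,\calf_m$ be the friezes given by all choices of signs on these triangulations. By Lemma \ref{lem config}, $\calf$ has values $\pm1$ on some $\xx_{T'}$ if and only if its configuration agrees with that of some $\calf_j$, up to $\PSL_2(\QQ)$ and a mapping class.

The configurations of the $\calf_j$ can be chosen integral. The configuration of $\calf$ has only finitely many integral representatives up to $G$. Indeed, each corresponds to a lattice of covolume $1$ that contains the two independent vectors at the ends of a fixed lifted arc of $T$. We list these lattices and test each on generators of $\pi$ and on one lift of each marked point. Finally, we compare each integral representative with each $\calf_j$ by Lemma \ref{lem decide}.
\end{proof}

\subsection{Pairs of friezes}
The proof of Theorem \ref{thm C} uses Mihailova's fiber product \cite{Mi}. Liberman and Teicher \cite{LT} encoded the word problem in a similar way in the braid action on factorizations in $F_2\times F_2$.

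\begin{proof}[Proof of Theorem \ref{thm C}]
The group $N=\langle U^2,L^2\rangle$ is free of rank two. Choose a finitely presented quotient $\Gamma$ of $N$ with unsolvable word problem, see \cite{LS}. Let $H\subset N\times N$ consist of the couples whose entries have the same image in $\Gamma$. It is finitely generated, by the diagonal and the elements $(1,r)$ with $r$ a defining relator.

\emph{Holonomy of a unit cluster.} Consider a triangulation of an unpunctured surface with values $\pm1$. The \emph{sign} of a triangle is the product of the values of its sides. An edge with a crossing direction carries a frame in $G$, whose columns are the vectors $\pm v$ at its two ends. If we enter a triangle $p<q<r$ of sign $\varepsilon$ through $pr$, this frame is $(v_p,x_{pr}v_r)$. By \eqref{eq triangle}, it is multiplied on the right by $U^\varepsilon$ if we leave through $pq$, and by $L^\varepsilon$ if we leave through $qr$.

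A strip of triangles with two assignments of signs can therefore have as its joint holonomy any element of the group
\[
J=\langle\,(U,U^{\pm1}),\ (L,L^{\pm1})\,\rangle\subset G\times G.
\]
This group contains the diagonal and $N\times N$.

\emph{The surface.} Take a large triangulated polygon with all signs $+1$, and choose a base segment on its boundary. Attach strips along pairwise disjoint sides, respecting the orientation. Paths inside the polygon have diagonal joint holonomy, so the based loop through each strip can be given any joint holonomy in $J$.

Attach the first strip along two sides that are separated by a single side other than the base segment, and give its loop the holonomy $(1,1)$. This creates a boundary circle $c$ with trivial holonomy. Give the loops through the other strips the holonomies of generators of $H$.

Finally, attach one triangle along a boundary segment away from $c$ and the base, with signs chosen so that in both assignments the product of all signs is $+1$. Since the dual graph is connected, each assignment then comes from values $\pm1$ on the arcs and $+1$ on the boundary. We obtain two unitary friezes $\calf_1,\calf_2$ on an unpunctured surface, with joint holonomy group $H$.

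\emph{The reduction.} Let $(k_1,k_2)$ be the joint holonomy of a path from the base to a marked point on $c$. Both covers extend over a disc that caps $c$. The group $H$ projects onto its second factor $N$. So, given $g\in N$, we can compute a mapping class $\phi_g$ that pushes this disc along a loop and changes $k_2$ into $gk_2$. It does not change the cover of the capped surface.

Consider the friezes $\calf_1$ and $\calf_2\circ\phi_g$. Their joint $(G\times G)$-cover of the capped surface does not depend on $g$, and the distinguished frame over $c$ lies in the component given by the coset $H(k_1,gk_2)$. This coset is invariant under the simultaneous action of mapping classes on the two configurations. Conversely, two values of $g$ with the same coset give the same orbit, by pushing the disc. Hence $g$ and $g'$ give the same orbit if and only if they are equal in $\Gamma$.

Two friezes have a common unit cluster if and only if their two configurations together lie in one of finitely many orbits, namely those given by a triangulation with two choices of signs. Therefore
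\[
Y=\{g\in N\mid \calf_1\text{ and }\calf_2\circ\phi_g\text{ have a common unit cluster}\}
\]
is the preimage of a finite subset $\{\gamma_1,\dots,\gamma_n\}$ of $\Gamma$, with $\gamma_1=1$.

Suppose that membership in $Y$ were decidable. If $g\notin Y$, then $g\ne1$ in $\Gamma$. If $g\in Y$, we enumerate the consequences of the relators until we find which $\gamma_i$ equals $g$. This would solve the word problem in $\Gamma$, a contradiction.
\end{proof}

\subsection{Further questions}
We have not estimated the running time of the algorithms. Lemma \ref{lem outside} uses the free product structure of $\PSL_2(\ZZ)$, so the method does not extend to friezes over the Gaussian integers. We also do not know whether unitarity is decidable for arbitrary quivers, even for positive integral friezes.

\end{document}
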